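\documentclass[reqno]{amsart}
\usepackage{amssymb,booktabs,cite,enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\FB}{\operatorname{FB}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bK}{\mathbf K}
\newcommand{\bP}{\mathbf P}
\newcommand{\bR}{\mathbf R}
\newcommand{\bT}{\mathbf T}
\let\leq\leqslant
\let\geq\geqslant
\begin{document}

\title[Closed sets of words and two-element factors]{Closed sets of words and two-element factors of additively idempotent semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Yue showed that taking the direct product with $M_2$ or $T_2$
never changes whether an additively idempotent semiring is finitely
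based, while each of $L_2,R_2,D_2,N_2$ can both create and destroy a
finite basis of a finite semiring. We give a short proof of their
theorem from a single criterion on sets of words. Their witnesses of
orders $65$, $16$ and $10$ are replaced by witnesses of orders $9$, $8$
and $8$, and every larger order is also attained.
\end{abstract}

\maketitle

\section{Introduction and main theorem}

By an \emph{ai-semiring} (additively idempotent semiring) we mean a
nonempty set with a semilattice addition and an associative
multiplication that distributes over it from both sides. The signature
has no constants, and finiteness is not assumed. The notation $\FB(S)$
says that the identities of $S$ have a finite basis.
Table~\ref{tab:two} lists the six ai-semirings with two elements
\cite{SR}.

\begin{table}[ht]
\centering
\caption{Multiplications on $\{0,1\}$; in each case $x+y=\max(x,y)$.}
\label{tab:two}
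\begin{tabular}{c cccccc}
\toprule
 & $L_2$ & $R_2$ & $M_2$ & $D_2$ & $T_2$ & $N_2$\\
\midrule
$xy$ & $x$ & $y$ & $\max(x,y)$ & $\min(x,y)$ & $1$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

Our purpose is a simpler proof of the theorem of Ma and Yue
\cite[Theorem~1.1]{MY}, which is the case $(l,m,n)=(65,16,10)$ of the
following statement.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $E\in\{M_2,T_2\}$ and any ai-semiring $S$, the conditions
$\FB(S)$ and $\FB(S\times E)$ are equivalent.
\item Each $E\in\{L_2,R_2,D_2,N_2\}$ admits ai-semirings $A_E$, $B_E$ with
\[
 \FB(A_E),\quad\neg\FB(A_E\times E),\qquad
 \neg\FB(B_E),\quad\FB(B_E\times E).
\]
\item Given integers $l\geq9$ and $m,n\geq8$, these semirings can be
taken of orders
\[
\begin{array}{c|cccc}
E&L_2&R_2&D_2&N_2\\ \hline
|A_E|&l&l&3&l\\
|B_E|&m&m&n&n
\end{array}
\]
and such that $A_{N_2}=A_{L_2}$, $A_{R_2}=A_{L_2}^{\mathrm{op}}$,
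$B_{R_2}=B_{L_2}^{\mathrm{op}}$, and $B_{D_2}=B_{N_2}$ is commutative.
\end{enumerate}
\end{thm}

Section~\ref{sec:prelim} restates finite basability as a property of
sets of words (Lemma~\ref{criterion}). That lemma is the only place
where we analyse how an identity acts after sums are substituted for
its variables. It reduces each of our nonfinite basis proofs to counting
summands: we exhibit a polynomial that absorbs a new word although no
short subsum does. Section~\ref{sec:positive} proves part~(i), and
Section~\ref{sec:counter} proves parts~(ii) and~(iii).

The proof in \cite{MY} obtains its larger witnesses by defining
varieties through identities, describing their equational theories, and
then finding finite generators; the one of order $65$ is assembled from
six syntactic quotients. We work directly with a four-element chain $Q$
and three semirings $F,G,H$ of orders five, five and six, each having at
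most four products different from its top element. For the witness of
order three, \cite{MY} quotes the finite basis theorem of Zhao et
al.\ \cite{ZRCS} and the nonfinite basis theorem of Yue, Ren and Gao
\cite{YRG}. Both facts receive short proofs here.

Many ingredients come from earlier work. Closure operators on words were
used to study ai-semiring varieties by Ku\v ril and Pol\'ak \cite{KP},
and Lemma~\ref{criterion} refines the closure lemma
\cite[Lemma~2.2]{MY}. Its proof combines Pol\'ak's syntactic semiring
\cite{Polak} with the linearization of inequalities familiar from
residuated lattices \cite{GJ}. Section~\ref{sec:positive} condenses the
ideas of \cite[Section~3]{MY}. Part~(i) also appears in
\cite[Theorem~14.2]{Wang}, and the related theory of regular and normal
identities is treated in \cite{Gra83,Gra90}.

The use of zigzag paths and odd cycles in the counterexamples is due to
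Ma and Yue. The semirings $Q$ and $F$ are subsemirings of their
ten-element witness, and $G$ is modelled on their algebra $Q_8$.
Ding \cite{Ding} combined $Q$ with their odd-cycle argument to construct
a six-element nonfinitely based semiring with finitely based zero
extension; a special case of Lemma~\ref{Q} occurs there. The identities
used for the product with $D_2$ in Subsection~\ref{sec:D} are those of
\cite{YRG}.

\section{Preliminaries}\label{sec:prelim}

Fix a countably infinite set $X$ of letters. A \emph{polynomial} is a
nonempty finite set of words in $X^+$, written as a sum. Under union and
concatenation, the polynomials form the free ai-semiring on $X$. All
bases and deductions are relative to the finitely many ai-semiring
axioms. We write $|\bw|$ for the length of a word and $c(\cdot)$ for the
set of letters of a word or of a set of words. A word is \emph{long} if
its length is at least three, and a \emph{square} is a word $x^2$ with
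$x\in X$.

Elements are ordered by $a\leq b\iff a+b=b$, and $\bR\preceq\bP$ stands
for the identity $\bR+\bP\approx\bP$. An \emph{absorption} is an identity
$\bw\preceq\bP$ in which $\bw$ is a word; if it holds in $S$, then $\bP$
\emph{absorbs} $\bw$ in $S$. Its \emph{size} is
$|\bw|+\sum_{\bu\in\bP}|\bu|$. Every identity is equivalent to finitely
many absorptions, and it holds in a direct product exactly when it holds
in each factor.

Evaluating at $0$ and $1$ gives the following well-known conditions for
$\bw\preceq\bP$ to hold \cite[Lemma~1.1]{SR}:
\begin{equation}\label{two}
\begin{array}{ll}
\text{in }L_2:&\text{some word of $\bP$ has the same first letter as $\bw$};\\
\text{in }M_2:&c(\bw)\subseteq c(\bP);\\
\text{in }D_2:&c(\bu)\subseteq c(\bw)\text{ for some }\bu\in\bP;\\
\text{in }T_2:&\bw\in\bP\text{, or $\bP$ has a word of length at least two};\\
\text{in }N_2:&\bw\in\bP\text{, or }|\bw|\geq2.
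\end{array}
\end{equation}
In particular $L_2$, $N_2$ and $D_2$ are finitely based, by
$xy\approx x$, by $xy\preceq z$, and by the distributive lattice laws,
respectively.

A \emph{word substitution} is an endomorphism of $X^+$. Let $S$ be an
ai-semiring and $K\subseteq X^+$. We call $K$
\begin{itemize}
\item \emph{closed} for $S$ if $\bP\subseteq K$ implies $\bw\in K$ for
every absorption $\bw\preceq\bP$ of $S$;
\item \emph{$k$-closed} for $S$ if $\theta(\bP)\subseteq K$ implies
$\theta(\bw)\in K$ for every absorption $\bw\preceq\bP$ of $S$ of size at
most $k$ and every word substitution $\theta$.
\end{itemize}
A set that is closed for one factor of a direct product is closed for
the product. We call $k$ a \emph{bound} for $S$ if every $k$-closed set
is closed. Any integer larger than a bound is again a bound.

\begin{lem}\label{criterion}
An ai-semiring is finitely based if and only if it has a bound.
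\end{lem}
\begin{proof}
Let $k$ be a bound for $S$, and let $\Sigma$ be the set of absorptions
of $S$ of size at most $k$. It is finite up to renaming letters. For any
$\bP$, the set of words $\bw$ with $\Sigma\vdash\bw\preceq\bP$ contains
$\bP$ and is $k$-closed, hence closed. So $\Sigma$ is a basis.

Conversely, let $\Sigma$ be a finite basis for $S$ consisting of
absorptions. For each $\bu\preceq\bR$ in $\Sigma$, with
$\bu=y_1\cdots y_d$ and the letters $y_j$ not necessarily distinct,
replace every letter $x$ by a sum $x^{(1)}+\dots+x^{(d)}$ of new letters.
If $\bR'$ denotes the resulting right side, then $S$ satisfies
\begin{equation}\label{linear}
 z\,y_1^{(1)}\cdots y_d^{(d)}\,z'\preceq z\,\bR'z',
\end{equation}
where each of $z,z'$ is a further new letter or is omitted. Let $k$ be
at least the size of each of these finitely many absorptions, and let
$K$ be $k$-closed. For polynomials, put $\bP\equiv\bP'$ when
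\[
 \ba\bP\bb\subseteq K\iff\ba\bP'\bb\subseteq K
 \qquad\text{for all }\ba,\bb\in X^*.
\]
This is a congruence, because such a test on a sum or a product is a
conjunction of such tests on the summands or on either factor.

Let $\sigma$ substitute polynomials for letters, suppose that
$\ba\sigma(\bR)\bb\subseteq K$, and take a word
$\bv=\ba\bv_1\cdots\bv_d\bb$ with $\bv_j\in\sigma(y_j)$. Send each
$x^{(j)}$ to a word of $\sigma(x)$, choosing $\bv_j$ when $x=y_j$, and
send $z,z'$ to $\ba,\bb$, omitting them when these are empty. This maps
the right side of \eqref{linear} into $K$ and the left side to $\bv$, so
$\bv\in K$. Thus $\sigma(\bu)+\sigma(\bR)\equiv\sigma(\bR)$. The quotient
by $\equiv$ therefore satisfies $\Sigma$, and hence every absorption
$\bw\preceq\bP$ of $S$. Applying the test with $\ba,\bb$ empty to
$\bw+\bP\equiv\bP$ shows that $K$ is closed.
\end{proof}

\begin{cor}\label{count}
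Suppose that for every $k$ there is a polynomial $\bK$ which absorbs in
$S$ a word outside $\bK$, while no sum of at most $k$ words of $\bK$
absorbs a word outside $\bK$. Then $S$ is nonfinitely based.
\end{cor}
\begin{proof}
If $\bw\preceq\bP$ has size at most $k$ and $\theta$ is a word
substitution, then $\theta(\bP)$ has at most $k$ words. So $\bK$ is
$k$-closed but not closed.
\end{proof}

\section{The two equivalences}\label{sec:positive}

\subsection{The factor \texorpdfstring{$M_2$}{M2}}

\begin{thm}\label{M}
For any ai-semiring $S$, $\FB(S)\iff\FB(S\times M_2)$.
\end{thm}
\begin{proof}
\textbf{From $S$ to the product.}
Let $k$ be a bound for $S$, and let $K\neq\varnothing$ be $8k$-closed
for $S\times M_2$. Put $C=c(K)$. Fix an absorption $\bw\preceq\bP$ of $S$
of size at most $k$. We show by induction on $|\theta(\bw)|$ that
\begin{equation}\label{claim}
 \theta(X)\subseteq C^+\ \text{ and }\ \theta(\bP)\subseteq K
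 \quad\Longrightarrow\quad\theta(\bw)\in K.
\end{equation}

For $y\in c(\bw)\setminus c(\bP)$, the word $\theta(y)$ is a product of
one or two factors of words of $K$. This is clear if $\theta(y)$ is a
letter. If $\theta(y)=\ba\bb$ with $\ba,\bb$ nonempty, changing
$\theta(y)$ to $\ba$ or to $\bb$ preserves $\theta(\bP)$ and shortens
$\theta(\bw)$, so the induction hypothesis gives words of $K$ containing
$\ba$ and $\bb$.

Accordingly, replace each such $y$ in $\bw$ by a product of one or two
new letters, one for each factor. For each new letter $z$, add to $\bP$
the word $z$, $z'z$, $zz''$ or $z'zz''$, with $z',z''$ new, that matches
the position of the factor in its word of $K$. The resulting absorption
has size at most $8k$ and holds in both $S$ and $M_2$. A word
substitution maps its right side into $K$ and its left side to
$\theta(\bw)$. This proves \eqref{claim}.

Let $\pi$ be a word substitution that fixes the letters of $C$ and maps
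all other letters into $C$. By \eqref{claim}, $\pi^{-1}(K)$ is
$k$-closed, hence closed, for $S$; it contains $K$. If a polynomial
contained in $K$ absorbs $\bv$ in $S\times M_2$, then
$\bv\in\pi^{-1}(K)$ and $c(\bv)\subseteq C$, so $\bv=\pi(\bv)\in K$.
Thus $8k$ is a bound for $S\times M_2$.

\textbf{From the product to $S$.}
We may assume that some absorption of $S$ fails in $M_2$, since
otherwise $S$ and $S\times M_2$ have the same identities. Identifying
letters in it gives an absorption $\bu(x,y)\preceq\bR(x)$ of $S$ in which
$y$ occurs on the left only. We show that adding it to a basis for
$S\times M_2$ gives a basis for $S$.

Let $\bw\preceq\bP$ hold in $S$ and fail in $M_2$, and let
$x\in c(\bP)$. Write $\bw[\bT]$ for the result of substituting $\bT$ for
all letters in the nonempty set $c(\bw)\setminus c(\bP)$. Then
$\bw[\bT]\preceq\bP$ holds in $S$ for every $\bT$. In the chain
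\[
 \bw\preceq\bP+\bw[\bu(x,\bw)]\preceq\bP+\bw[\bR(x)]\preceq\bP,
\]
the first and last steps hold in $S\times M_2$ by \eqref{two}, and the
middle step follows from the added absorption.
\end{proof}

\subsection{The factor \texorpdfstring{$T_2$}{T2}}

\begin{thm}\label{T}
For any ai-semiring $S$, $\FB(S)\iff\FB(S\times T_2)$.
\end{thm}
\begin{proof}
\textbf{From $S$ to the product.}
Let $k$ be a bound for $S$, and let $K$ be $(k+2)$-closed for
$S\times T_2$. If $K\subseteq X$, then $K$ is closed for $T_2$.
Otherwise $K$ contains an image of $yz$. Each absorption $\bw\preceq\bP$
of $S$ yields the absorption $\bw\preceq\bP+yz$ of $S\times T_2$, with
$y,z$ new, so $K$ is $k$-closed, hence closed, for $S$. In both cases
$K$ is closed for the product.

\textbf{From the product to $S$.}
As before, we may assume that some absorption of $S$ fails in $T_2$. It
has the form $\bv\preceq x_1+\dots+x_n$ with $\bv\neq x_1,\dots,x_n$.
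Substitute $x$ for every $x_i$ and $x^2$ for every other letter. This
gives an absorption $x^d\preceq x$ of $S$ with $d\geq2$. If
$\bw\preceq\bP$ holds in $S$ and $\bu\in\bP$, then $\bw\preceq\bP+\bu^d$
holds in $S\times T_2$, and together with $x^d\preceq x$ it implies
$\bw\preceq\bP$. So adding $x^d\preceq x$ to a basis for the product
gives a basis for $S$.
\end{proof}

\section{Counterexamples for the other four factors}\label{sec:counter}

\subsection{Four small semirings}

Let $\Lambda=\{p,q,r,s,e,\infty\}$ be the join semilattice with top
$\infty$ whose only other strict comparabilities are
\[
 p<r,\qquad p<e,\qquad q<e.
\]
In particular $r+e=s+e=\infty$. Table~\ref{tab:four} defines four
algebras.

\begin{table}[ht]
\centering
\caption{Every product that is not listed equals $\infty$.}
\label{tab:four}
\begin{tabular}{c l l}
\toprule
 & Additive semilattice & Products equal to $e$\\
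\midrule
$Q$ & $0<1<e<\infty$ & $0\cdot0,\ 0\cdot1,\ 1\cdot0$\\
$F$ & $\Lambda\setminus\{s\}$ & $pq,\ qp,\ qr,\ rq$\\
$G$ & $\Lambda\setminus\{s\}$ & $pq,\ qp,\ qr$\\
$H$ & $\Lambda$ & $ps,\ rs,\ sq$\\
\bottomrule
\end{tabular}
\end{table}

In each algebra, every product of three elements is $\infty$, so
multiplication is associative. For fixed $a$, the sets $\{b:ab=e\}$ and
$\{b:ba=e\}$ are empty or principal down-sets, which gives
distributivity. Thus all four are ai-semirings. Note that $Q$ and $F$
are commutative, and that every square has the constant value $\infty$
in $F$, $G$ and $H$.

\begin{lem}\label{Q}
Suppose that $\bP$ has no long word and absorbs $\bw$ in $Q$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\bw|\leq2$, and a sum of at most two words of $\bP$ absorbs
$\bw$ in $Q$.
\item If $\bP$ contains no square, then $\bw\in\bP$, or
$\bw\in c(\bP)$, or $\bw=xy$ with $yx\in\bP$.
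\end{enumerate}
\end{lem}
\begin{proof}
The semiring $Q$ satisfies $xy\approx yx$, $x\preceq xy$ and
$xy\preceq x^2+yz$. In the assignments below, letters not mentioned
receive $0$. The assignment of $0$ to all letters gives $\bP$ a value at
most $e$, so $|\bw|\leq2$. If $\bw=x$, then $x\mapsto\infty$ shows that
$x$ occurs in a word of $\bP$, and this word absorbs $x$.

Let $\bw=xy$, possibly with $x=y$. The assignment $x,y\mapsto1$ gives
$\bw$ the value $\infty$, so $\bP$ contains $xy$, $yx$, $x^2$ or $y^2$.
This proves (b), and it proves (a) in the first two cases. If, say,
$x^2\in\bP$, then $y\mapsto e$ shows that $y$ occurs in a word of $\bP$
of length two. That word and $x^2$ together absorb $xy$.
\end{proof}

\subsection{The forward implication for \texorpdfstring{$L_2$ and $N_2$}{L2 and N2}}

\begin{thm}\label{forward}
The semiring $Q\times H$ is finitely based, but $Q\times H\times E$ is
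nonfinitely based for $E=L_2$ and for $E=N_2$.
\end{thm}
\begin{proof}
We use three observations. First, $Q\times H$ satisfies
\begin{align}
 z&\preceq xy+yz,\label{path}\\
 z&\preceq xy+xz+y.\label{zigzag}
\end{align}
In $Q$ both follow from $z\preceq xz$. In $H$, suppose that the right
side is not $\infty$, so that its products equal $e$. In \eqref{path}
this forces $y=s$ and $z=q$. In \eqref{zigzag} we have $y\neq s$, which
forces $x=s$ and $z=q$. In both cases $z\leq e$.

Second, $x+xy+y$ has the constant value $\infty$ in $H$, because every
product equal to $e$ has a factor $s$.

Third, in $H$ squares and long words have value $\infty$, and $ab=e$
implies $ba=\infty$. Hence Lemma~\ref{Q}(b) gives:
\begin{itemize}
\item[$(*)$] if an assignment $\varphi$ in $H$ has $\varphi(\bP)\leq e$,
then every word absorbed by $\bP$ in $Q\times H$ either belongs to $\bP$
or is a letter $v\in c(\bP)$ with $\varphi(v)\leq e$.
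\end{itemize}

\textbf{The semiring $Q\times H$ has bound $10$.}
Let $K$ be $10$-closed, and let $\bP\subseteq K$ absorb $\bw$. If $K$ has
a long word, then $\bw\in K$ by $t\preceq xyz$. Assume that it has none.

Suppose that $x,xy,y\in K$ for some letters $x,y$. By Lemma~\ref{Q}(a),
a sum $\bP'$ of at most two words of $\bP$ absorbs $\bw$ in $Q$. Then
$\bw\preceq\bP'+x+xy+y$ holds in $Q\times H$ and has size at most $10$,
so $\bw\in K$.

Suppose that there are no such letters. Regard each $xy\in K$ as an edge
from $x$ to $y$, and define an assignment in $H$ by
\[
 \varphi(v)=\begin{cases}
 q&\text{if $v\in K$ and $v$ has a predecessor},\\
 p&\text{if $v\in K$ and $v$ has no predecessor},\\
 s&\text{if $v\notin K$ and all successors of $v$ lie in $K$},\\
 r&\text{otherwise}.
 \end{cases}
\]
A letter lies in $K$ exactly when its value is at most $e$. Consider an
edge $xy\in K$. If $y\in K$, then $x\notin K$, and all successors of $x$
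lie in $K$ by \eqref{zigzag}; so $\varphi(xy)=sq=e$. If $y\notin K$, then
\eqref{path} shows that all successors of $y$ lie in $K$ and that $x$
has no predecessor; so $\varphi(y)=s$, $\varphi(x)\in\{p,r\}$, and again
$\varphi(xy)=e$. Thus $\varphi(\bP)\leq e$, and $(*)$ gives $\bw\in K$.

\textbf{The products are nonfinitely based.}
Given $k$, choose an odd $n>k$ and let $\bK$ be the zigzag path
\[
 \bK=x_0+(x_1x_0+x_1x_2+x_3x_2+x_3x_4+\dots+x_nx_{n-1})+x_n,
\]
whose $n$ edges lead from odd to even indices. By \eqref{zigzag}, $\bK$
absorbs $x_2,x_4,\dots,x_{n-1}$ in $H$. It therefore absorbs
$x_n+x_nx_{n-1}+x_{n-1}$, and so every word, in $H$. In particular it
absorbs $x_0x_1\notin\bK$. It does so also in $Q$, by commutativity, and
in $E$, where $x_0x_1\preceq x_0$.

Let $\bP\subseteq\bK$ have at most $k$ words. For some $j$ it omits the
edge between $x_j$ and $x_{j+1}$. For $i\leq j$, assign to $x_i$ the
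value $q$ or $s$ according as $i$ is even or odd. For $j<i<n$, assign
$s$ or $r$ according as $i$ is even or odd, and assign $p$ to $x_n$.
Then $\bP$ has value at most $e$. By $(*)$, a word outside $\bK$ absorbed
by $\bP$ in $Q\times H$ is a letter $x_i$ with $i>0$ even. No word of
$\bK$ begins with such a letter, so by \eqref{two} it is not absorbed in
$E$. Corollary~\ref{count} applies.
\end{proof}

\subsection{The forward implication for \texorpdfstring{$D_2$}{D2}}\label{sec:D}

Let $S_{53}$ be the chain $1<a<\infty$, with $1$ as multiplicative
identity and with all products of elements of $\{a,\infty\}$ equal to
$\infty$.

\begin{thm}[\cite{ZRCS,YRG}]\label{D}
$\FB(S_{53})$ and $\neg\FB(S_{53}\times D_2)$.
\end{thm}
\begin{proof}
In assignments to $S_{53}$, letters not mentioned receive $1$. The
semiring satisfies
\begin{equation}\label{s53}
 xy\approx yx,\quad x\preceq xy,\quad xy\preceq x^2+y,\quad
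 xyz\approx xy+yz+xz.
\end{equation}
The last identity eliminates long words, so to see that \eqref{s53} is a
basis it suffices to derive the absorptions $\bw\preceq\bP$ of $S_{53}$
that involve none. For $x\in c(\bw)$, the assignment $x\mapsto\infty$
shows that $x\in c(\bP)$, so $x\preceq\bP$ is derivable. If $\bw=xy$, then
$x,y\mapsto a$ shows that $\bP$ contains $xy$, $yx$, $x^2$ or $y^2$. In
each case $\bw\preceq\bP$ follows from \eqref{s53}.

Given $k\geq1$, choose $n>k$ and let $\bK$ be the sum of all
rearrangements of the words
\[
 x_1\cdots x_n,\qquad x_1yt_1,\ \dots,\ x_nyt_n.
\]
The word $\bw=x_1\cdots x_ny$ is not in $\bK$, and $\bK$ absorbs it in
$D_2$. By \eqref{s53}, $\bw$ equals in $S_{53}$ a sum of products of two
distinct letters of $\bw$. Any two such letters occur together in a word
of $\bK$, so $\bK$ absorbs $\bw$ in $S_{53}$ too.

Let $\bP\subseteq\bK$ have at most $k$ words and absorb $\bv$ in
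$S_{53}\times D_2$. Assigning $a$ to one or two letters shows that $\bv$
has no repeated letter and that any two of its letters occur together in
a word of $\bP$. By \eqref{two}, $c(\bu)\subseteq c(\bv)$ for some
$\bu\in\bP$. If $\bu$ contains $t_i$, then $c(\bv)=c(\bu)$, because $t_i$
occurs only with $x_i$ and $y$. Otherwise $c(\bu)=\{x_1,\dots,x_n\}$. A
further letter of $\bv$ would then have to occur with each $x_i$, which
takes $n$ different words of $\bP$; so again $c(\bv)=c(\bu)$. Hence
$\bv\in\bK$, and Corollary~\ref{count} applies.
\end{proof}

\subsection{The reverse implication for \texorpdfstring{$L_2,N_2,D_2$}{L2, N2, D2}}

\begin{thm}\label{reverse}
Let $(J,E)$ be $(G,L_2)$, $(F,N_2)$ or $(F,D_2)$. Then $Q\times J$ is
nonfinitely based and $Q\times J\times E$ is finitely based.
\end{thm}
\begin{proof}
\textbf{The semiring $Q\times J$ is nonfinitely based.}
Given $k$, choose an odd $n>k$ with $n\geq3$, read indices modulo $n$,
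and put
\[
 \bK=z_1y+\sum_{i=1}^n(z_i+z_iz_{i+1}+z_{i+1}z_i),
\]
with the extra summand $yz_1$ when $J=F$. Every product equal to $e$ in
$J$ has exactly one factor $q$. This cannot hold all the way round an
odd cycle, so $\bK$ has the constant value $\infty$ in $J$. As
$y\preceq z_1y$ holds in $Q$, the polynomial $\bK$ absorbs $y\notin\bK$ in
$Q\times J$.

Let $\bP\subseteq\bK$ have at most $k$ words. It omits both orientations
of some edge of the cycle. Assign $p$ and $q$ alternately along the
remaining path, with $z_1\mapsto q$, and let $y\mapsto r$. Then $\bP$ has
value at most $e$ in $J$. By Lemma~\ref{Q}(b), the only words outside
$\bK$ that $\bP$ can absorb in $Q$ are $y$ and, when $J=G$, $yz_1$. Their
values $r$ and $rq=\infty$ are not below $e$. Corollary~\ref{count}
applies.

\textbf{The product with $E$ is finitely based.}
Let $k\geq5$ be a bound for $E$, and let $K$ be $(k+3)$-closed for
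$Q\times J\times E$. Suppose that $K$ has a long word. Each absorption
$\bw\preceq\bP$ of $E$ yields the absorption $\bw\preceq\bP+xyz$ of the
product, with $x,y,z$ new. So $K$ is $k$-closed for $E$, hence closed
for $E$ and for the product.

Suppose that $K$ has no long word, and let $\bP\subseteq K$ absorb $\bw$
in the product. By Lemma~\ref{Q}(a) and \eqref{two}, a sum $\bP'$ of at
most three words of $\bP$ absorbs $\bw$ in $Q\times E$, and
$\bw\preceq\bP'$ has size at most $8$. To conclude that $\bw\in K$, it
remains to check this absorption in $J$. That is immediate if $\bP'$
contains $\bw$ or a square. Otherwise, by Lemma~\ref{Q}(b), either
$\bw=x$ is a letter, or $\bw=xy$ with $yx\in\bP'$.

For $E=N_2$ or $D_2$, the case $\bw=x$ is excluded by \eqref{two}, and the
other case follows from the commutativity of $F$. For $E=L_2$, some word
of $\bP'$ begins with $x$, so both cases follow from
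\[
 x\preceq xz,\qquad xy\preceq yx+x.
\]
These hold in $G$. Indeed, $xz=e$ implies $x\in\{p,q\}$; and
$yx+x\neq\infty$ implies $yx=e$ and $x\neq r$, whence
$\{x,y\}=\{p,q\}$ and $xy=e$.
\end{proof}

\subsection{Witnesses of prescribed order}

For $J\in\{F,G,H\}$ and $d\geq0$, let $J_d$ consist of the tuples in
$Q\times J\times T_2^{\,d}$ in which at most one coordinate differs from
the top element of its factor. In each factor the top element absorbs
both operations, so $J_d$ is a subsemiring. It has $|J|+3+d$ elements
and contains copies of $Q$ and $J$. Since $T_2$ is isomorphic to the
subsemiring $\{e,\infty\}$ of $Q$, the semirings $J_d$ and $Q\times J$
have the same identities.

\begin{proof}[Proof of Theorem~\ref{main}]
Part~(i) consists of Theorems~\ref{M} and~\ref{T}. For (ii) and (iii),
take
\[
 A_{L_2}=A_{N_2}=H_{l-9},\quad A_{D_2}=S_{53},\quad
 B_{L_2}=G_{m-8},\quad B_{D_2}=B_{N_2}=F_{n-8}.
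\]
These have the stated orders, and $F_{n-8}$ is commutative.
Theorems~\ref{forward}, \ref{D} and~\ref{reverse} give the required
finite basis properties. Finally, reversing multiplication preserves
finite basability and turns $L_2$ into $R_2$, so
$A_{R_2}=A_{L_2}^{\mathrm{op}}$ and $B_{R_2}=B_{L_2}^{\mathrm{op}}$ serve
for $R_2$.
\end{proof}

\end{document}
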